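# A short proof of the random Turán theorem for expansions of subgraphs of tight trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Nie's upper bound on the random Turán number of the expansion of a spanning subgraph of a tight tree. The induction on the uniformity and the codegree dichotomy are replaced by a single choice: in each edge, take a $k$-subset of minimum degree. No container theorem is quoted. The proof also removes all logarithmic factors from the bound whenever the bound in the middle range grows with $p$.

## 1. Introduction

We identify a hypergraph with its edge set. We write $H_q$ for the random subgraph of $H$ that keeps each edge independently with probability $q$, so that $G^r_{n,p}=(K_n^r)_p$. The largest size of an $F$-free subgraph of $H$ is $\mathrm{ex}(H,F)$.

A $k$-graph $T$ is a *tight tree* if its edges have a *tight ordering* $f_1,\dots,f_t$. This means that each $f_i$ with $i\ge2$ has a vertex $v_i$ lying in no earlier edge, and that $f_i-v_i$ is contained in some earlier edge, the *parent* of $f_i$. The *expansion* $S^{(+r)}$ of a $k$-graph $S$ is obtained by adding $r-k$ new vertices of degree one to each edge.

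Throughout, we fix $r\ge k\ge2$, a tight $k$-tree $T$ with $t$ edges, a subgraph $S\subseteq T$ with $\ell\ge2$ edges, and $F=S^{(+r)}$. All constants depend only on these data. Put
$$
a=r-k+1,\qquad s=\min_{F'\subseteq F,\ |F'|\ge2}\frac{v(F')-r}{|F'|-1},\qquad \theta=\frac sa .
$$
Let $V(S')$ denote the union of the edges of $S'$. Then $s$ is the largest number such that
$$
|V(S')|-k+(a-1)(|S'|-1)\ \ge\ s(|S'|-1)\qquad\text{for all nonempty } S'\subseteq S. \tag{1}
$$
A tight ordering shows that $|V(S')|\ge k+|S'|-1$, so $\theta\ge1$. Considering two edges shows that $s\le r$.

### Previous results

Extending work of Nie, Spiro and Verstraëte [12] on the loose triangle, Nie proved the following theorem, which we state in our notation.

**Theorem A** (Nie [10, Theorem 1.3]). *Suppose that $S$ spans $T$, and let $\beta=a-1+(a+1)/\theta$. There is a constant $C$ such that, with*
$$
p_0=Cn^{-s}(\log n)^{\beta\theta},\qquad p_1=n^{-(a-1)\theta}(\log n)^{\beta\theta},
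$$
*asymptotically almost surely (a.a.s.)*
$$
\mathrm{ex}(G^r_{n,p},F)\le
\begin{cases}
Cpn^{r-1}&\text{if } p\ge p_1,\\
Cp^{1-1/\theta}n^{k-1}(\log n)^\beta&\text{if } p_0\le p\le p_1.
\end{cases}
$$

This is tight up to a factor $n^{o(1)}$ for expansions of $K_k^{k-1}$, and for expansions of tight trees whose edges have no common vertex [10].

Nie proves balanced supersaturation by induction on $r-k$. Each step passes to an $r$-partite subgraph and splits it dyadically by codegree. It then uses one of two different constructions, according to whether the typical codegree is large or small. Finally, the container theorem [2, 13] is applied repeatedly.

The only other route to such bounds that I know is through the general lifting theorems of Nie and Spiro [11]. These rest on the same two constructions and on the container theorem, and they leave the powers of $\log n$ unspecified. Sharper supersaturation results near the Turán threshold are known for 2-contractible hypertrees [7] and for linear cycles [1]. The container theorem itself now has short proofs [4, 9], but these do not simplify the supersaturation argument.

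### What is new

**Theorem 1.** *Let $L=1$ if $\theta>1$, and $L=(\log n)^2$ if $\theta=1$. There is a constant $C$ such that, for all $n\ge r$ and $0<p\le1$,*
$$
\Pr\big(\mathrm{ex}(G^r_{n,p},F)>Cm\big)\le e^{-m},\qquad\text{where } m=pn^{r-1}+Lp^{1-1/\theta}n^{k-1}.
$$

*Theorem 1 implies Theorem A.* We have $L\le(\log n)^\beta$ for $n\geq3$, because $\beta>0$ always and $\beta=2a\ge2$ when $\theta=1$. Moreover,
$$
pn^{r-1}\ge p^{1-1/\theta}n^{k-1}(\log n)^\beta\quad\Longleftrightarrow\quad p\ge p_1 .
$$
So in each range $m$ is at most a constant times the bound in Theorem A. It remains to check that $m\to\infty$. If $\theta=1$, then $m\ge n^{k-1}$. If $\theta>1$, then $m\ge(pn^s)^{1-1/\theta}n^{r-s}$, and $pn^s\to\infty$ in both ranges. ∎

For example, for the 3-uniform loose triangle ($k=r=3$, $\theta=3/2$) and $p\ge n^{-3/2}$, Theorem 1 gives $O(p^{1/3}n^2)$. Theorem A gives $O(p^{1/3}n^2(\log n)^{4/3})$.

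The main contribution, however, is the proof.

* In Section 2 we choose in each edge a $k$-subset of minimum degree. With this choice, one greedy embedding (Section 3) works for all $r\ge k$. There is no induction on $r$, no partite reduction, no dyadic decomposition of codegrees and no dichotomy.
* In Section 4 we replace the container theorem by a short direct argument. The fingerprint is based on the hard-core construction of Campos and Samotij [4, Theorem B]. We bound the size of the container by one application of Harris's inequality, in place of their key probability estimate and Janson's inequality.

Growing copies along a tight tree comes from [3, 10]. Our weights are modelled on the tree-indexed random walks used in work on Sidorenko's conjecture, as in [5]. Iterating containers with a varying parameter follows Morris and Saxton [8].

Apart from the Cauchy–Schwarz and Markov inequalities, we use only the following fact.

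**Harris's inequality** [6]. *If $u$ is an increasing function on the subsets of a finite set $H$, and $\mathcal E$ is a decreasing event for $H_q$, then $\mathbb E[u(H_q)\mathbf 1_{\mathcal E}]\le\mathbb E[u(H_q)]\Pr(\mathcal E)$.*

## 2. Choosing cores

Set $\gamma=2^{-r-2}$, $B=2rt/\gamma$ and $K=4(1+a^a+aB)$. Given an $r$-graph $H$ on $[n]$, let $d(X)$ be the number of edges of $H$ containing $X$. Degrees are always taken in $H$, even after edges have been discarded.

**Lemma 2.** *Let $A\ge1$ and $|H|\ge K\max\{n^{r-1},A^an^{k-1}\}$. For each $h\in H$, let its core $c(h)$ be a $k$-subset of $h$ of minimum degree. There is $H^*\subseteq H$ with $|H^*|\ge|H|/2$ such that, for every $h\in H^*$ and every $(k-1)$-set $\sigma\subset c(h)$:*

* **(a)** $d(\sigma)\ge A^a$;
* **(b)** $d(c(h))\le d(\sigma)/A$;
* **(c)** *for every set $U$ of at most $rt$ vertices outside $\sigma$, at least $\gamma d(\sigma)/2$ edges $h'\in H^*$ satisfy $\sigma\subset c(h')$ and $h'\cap U=\emptyset$.*

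*Proof.* Call a vertex $u\notin\sigma$ *$x$-popular* for a $(k-1)$-set $\sigma$ if $d(\sigma+u)>d(\sigma)/x$. Since $\sum_{u\notin\sigma}d(\sigma+u)=a\,d(\sigma)$, at most $ax$ vertices are $x$-popular for $\sigma$.

Discard an edge $h$ if it contains a $(k-1)$-set $\sigma$ for which one of the following holds:

1. $d(\sigma)<A^a$;
2. all $a$ vertices of $h\setminus\sigma$ are $A$-popular for $\sigma$;
3. some vertex of $h\setminus\sigma$ is $B$-popular for $\sigma$.

This discards at most $n^{k-1}\big(A^a+(aA)^a+aBn^{a-1}\big)\le|H|/4$ edges.

Next, as long as some $(k-1)$-set $\sigma$ lies in the cores of at least one but fewer than $\gamma d(\sigma)$ remaining edges, discard those edges. Each $\sigma$ is used at most once, so this discards at most $\gamma\sum_\sigma d(\sigma)\le\gamma2^r|H|=|H|/4$ edges. Let $H^*$ be what remains.

Rule 1 gives (a). By rule 2, some $u\in h\setminus\sigma$ is not $A$-popular for $\sigma$. The minimality of the core then gives
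$$
d(c(h))\le d(\sigma+u)\le d(\sigma)/A,
$$
which is (b). Finally, at least $\gamma d(\sigma)$ edges of $H^*$ have $\sigma$ in their core. By rule 3, each vertex outside $\sigma$ lies in at most $d(\sigma)/B$ of them. So at most $rt\,d(\sigma)/B=\gamma d(\sigma)/2$ of them meet $U$, which proves (c). ∎

## 3. A random subgraph is far from $F$-free

**Lemma 3.** *There is a constant $\delta\in(0,1/2)$ with the following property. If $0<q\le1$ and $H$ is an $r$-graph on $[n]$ with $|H|\ge K\max\{n^{r-1},q^{-1/\theta}n^{k-1}\}$, then*
$$
\mathbb E\,\mathrm{ex}(H_q,F)\le(1-2\delta)q|H|. \tag{2}
$$

*Proof.* Apply Lemma 2 with $A=q^{-1/s}$.

**Any edge of $T$ can come first.** Fix a tight ordering, and join each edge of $T$ other than the first to its parent. This defines a tree $\mathcal T$ whose nodes are the edges of $T$. The edges containing a given vertex form a subtree, since each of them except the first has its parent among them.

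Now list the nodes of $\mathcal T$ outwards from any root. Each non-root node $f$ has a unique earlier neighbour $f'$. The path from $f$ to any earlier node passes through $f'$, so the single vertex of $f\setminus f'$ lies in no earlier edge. Thus the new list is also a tight ordering, with the same tree $\mathcal T$.

**Weighted embeddings.** An *embedding* $\phi$ consists of an injection $\phi:V(T)\to[n]$ together with edges $h_f\in H^*$, for $f\in T$, such that $c(h_f)=\phi(f)$ and the sets $h_f\setminus\phi(f)$ are disjoint from each other and from $\phi(V(T))$. It gives a copy $F_\phi=\{h_f:f\in S\}$ of $F$. Its *weight* is
$$
w_\phi=\prod_{ff'\in E(\mathcal T)}\frac1{d(\phi(f\cap f'))}.
$$

We can build embeddings edge by edge, along any of the orderings $f_1,\dots,f_t$ above. At step $i\ge2$, the set $\sigma=\phi(f_i-v_i)$ is already known and lies in the core of an earlier edge. We choose $h_{f_i}\in H^*$ whose core contains $\sigma$ and which avoids all previously used vertices outside $\sigma$. This choice determines $\phi(v_i)$ and contributes the factor $1/d(\sigma)$ to the weight.

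By (c), the factors of the available choices sum to at least $\gamma/2$ at every step. Hence
$$
W:=\sum_\phi w_\phi\ \ge\ (\gamma/2)^{t-1}|H|/2. \tag{3}
$$
We claim that, for every nonempty $J\subseteq H$,
$$
\sum_{\phi:\ J\subseteq F_\phi}w_\phi=O\big(q^{|J|-1}\big). \tag{4}
$$
There are $O(1)$ ways to prescribe the set $S'\subseteq S$ corresponding to $J$, the bijection $f\mapsto h_f$ from $S'$ to $J$, and the restriction of $\phi$ to $V(S')$. Fix one, and take an ordering with $f_1\in S'$, so that the first step is determined. Whatever the earlier choices were, the factors $1/d(\sigma)$ of the permitted choices at step $i\ge2$ sum to at most

* $1$, if $v_i\notin V(S')$, because every permitted edge contains $\sigma$;
* $A^{-1}$, if $v_i\in V(S')$ but $f_i\notin S'$, by (b), because the core $\sigma+\phi(v_i)$ is prescribed;
* $A^{-1}\cdot A^{-(a-1)}$, if $f_i\in S'$, by (a), because the whole edge is prescribed.

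Exactly $|V(S')|-k$ of these steps have $v_i\in V(S')$, and $|S'|-1$ of those have $f_i\in S'$. By (1), the total weight is therefore at most
$$
A^{-(|V(S')|-k)-(a-1)(|S'|-1)}\le A^{-s(|J|-1)}=q^{|J|-1}.
$$
This proves (4).

**Second moment.** Let $R=H_q$. Let $X$ be the total weight of the embeddings with $F_\phi\subseteq R$, and let $X_h$ be the total weight of those with $h\in F_\phi\subseteq R$. Then $\mathbb EX=q^\ell W$. Grouping pairs $\phi,\psi$ according to $J=F_\phi\cap F_\psi$ and using (4), we get
$$
\mathbb E\sum_{h\in H}X_h^2\ \le\ \sum_\phi w_\phi\sum_{\emptyset\ne J\subseteq F_\phi}|J|\,q^{2\ell-|J|}\sum_{\psi:\ J\subseteq F_\psi}w_\psi\ =\ O\big(q^{2\ell-1}W\big).
$$
Let $D\subseteq R$ be a smallest set meeting every copy of $F$ in $R$. Then $X\le\sum_h\mathbf 1_{h\in D}X_h$, so the Cauchy–Schwarz inequality gives
$$
q^{2\ell}W^2=(\mathbb EX)^2\le\mathbb E|D|\cdot\mathbb E\sum_hX_h^2 .
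$$
Thus $\mathbb E|D|=\Omega(qW)=\Omega(q|H|)$ by (3). Since $\mathrm{ex}(R,F)=|R|-|D|$, this proves (2). ∎

## 4. Shrinking the host

For $\lambda>0$, define
$$
Z_\lambda(H)=\sum_{I\subseteq H,\ I\text{ is }F\text{-free}}\lambda^{|I|}.
$$

**Lemma 4.** *Suppose that $H$ satisfies (2), where $0<q\le1/2$, and let $\lambda\ge q$. Then some $H'\subseteq H$ with $|H'|\le(1-\delta)|H|$ satisfies*
$$
\log Z_\lambda(H)\le\log Z_\lambda(H')+\frac{2q|H|}{\delta}\log\frac{e\lambda}q .
$$

*Proof.* Let $R=H_q$ and $b=2q|H|/\delta$. For $P\subseteq H$, put
$$
g(P)=\Pr(P\cup R\text{ is }F\text{-free}),\qquad \Gamma(P)=\{h\in H:\ g(P+h)>(1-\delta)g(P)\}.
$$
If $P$ is $F$-free, then $g(P)\ge\Pr(R=\emptyset)\ge e^{-2q|H|}=e^{-\delta b}$.

*The set $\Gamma(P)$ is small when $P$ is $F$-free.* Let $\mathcal E$ be the decreasing event that $P\cup R$ is $F$-free. For every $h\in H$ we have $\Pr(h\in R\text{ and }\mathcal E)=q\,g(P+h)$. On $\mathcal E$ we have $|R|=\mathrm{ex}(R,F)$, and $\mathrm{ex}(R,F)$ is an increasing function of $R$. So Harris's inequality and (2) give
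$$
q(1-\delta)g(P)|\Gamma(P)|\le\mathbb E\big[|R|\mathbf 1_{\mathcal E}\big]=\mathbb E\big[\mathrm{ex}(R,F)\mathbf 1_{\mathcal E}\big]\le(1-2\delta)q|H|\,g(P).
$$
Hence $|\Gamma(P)|\le(1-\delta)|H|$.

*Every $F$-free $I\subseteq H$ has a subset $P$ with $|P|\le b$ and $I\setminus P\subseteq\Gamma(P)$.* Take $P\subseteq I$ maximal subject to $g(P)\le(1-\delta)^{|P|}$; the empty set satisfies this inequality. Then $e^{-\delta b}\le g(P)\le e^{-\delta|P|}$, so $|P|\le b$. For $h\in I\setminus P$, maximality gives $g(P+h)>(1-\delta)^{|P|+1}\ge(1-\delta)g(P)$.

Now let $H'$ maximise $Z_\lambda$ among the subgraphs of $H$ with at most $(1-\delta)|H|$ edges. Splitting each $I$ into $P$ and $I\setminus P$, we obtain
$$
\frac{Z_\lambda(H)}{Z_\lambda(H')}\le\sum_{P\subseteq H,\ |P|\le b}\lambda^{|P|}\le\Big(\frac\lambda q\Big)^b(1+q)^{|H|}\le\Big(\frac{e\lambda}q\Big)^b. \qquad∎
$$

## 5. Proof of Theorem 1

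Take $\lambda=ep$ and write $Z=Z_\lambda$. Summing over all $F$-free $I\subseteq K_n^r$ gives
$$
\mathbb E\,e^{\mathrm{ex}(G^r_{n,p},F)}\le\sum_Ie^{|I|}\Pr(I\subseteq G^r_{n,p})=Z(K_n^r).
$$
By Markov's inequality, it suffices to prove that $\log Z(K_n^r)=O(m)$.

Put $N=Kp^{-1/\theta}n^{k-1}$ and $M=2\max\{Kn^{r-1},N\}$. Suppose that $H\subseteq K_n^r$ has more than $M$ edges. Write $|H|=xN$, so that $2<x\le n^r$, and set $q=px^{-\theta}$. Then $q\le\min\{1/2,\lambda\}$ and $Kq^{-1/\theta}n^{k-1}=|H|$. Lemmas 3 and 4 therefore give $H'\subseteq H$ with $|H'|\le(1-\delta)|H|$ and
$$
\log Z(H)\le\log Z(H')+\frac{2pN}\delta\,x^{1-\theta}(2+\theta\log x).
$$

Start from $K_n^r$ and repeat this step until at most $M$ edges remain. The final hypergraph has $Z\le(1+\lambda)^M\le e^{epM}$. Each step multiplies $x$ by at most $1-\delta$, so only $O(1)$ steps have $x$ in any one interval $(2^j,2^{j+1}]$. Therefore
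$$
\log Z(K_n^r)\le epM+O\Big(pN\sum_{1\le j\le r\log_2n}j\,2^{-j(\theta-1)}\Big)=O(pM+LpN)=O(m). \qquad∎
$$

**Remark.** When $\theta=1$, one cannot in general take $L=1$. Let $S=T$ be the graph path with three edges, and let $r=3$ and $p=1/n$. Taking $L=1$ would give the bound $O(n)$.

Split $[n]$ into halves $V_1$ and $V_2$, and fix any integer $j\geq1$. The pairs in $V_1$ that form an edge of $G^3_{n,p}$ with at least $j$ vertices of $V_2$ make up a binomial random graph whose edge probability is bounded away from zero. A.a.s. this graph has a matching of size at least $n/5$, and these pairs extend into $V_2$ to give at least $jn/5$ triples.

If two of these triples share exactly one vertex, it is their unique vertex in $V_2$. The middle edge of $F$ meets the other two edges in two different single vertices, so the triples form an $F$-free hypergraph. As $j$ is arbitrary, the bound $O(n)$ fails.
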